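\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,left=30mm,right=30mm,top=30mm,bottom=20mm]{geometry}

\title{Erd\H os Matching Conjecture for almost perfect matchings of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\ee}{{\mathcal E}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Erd\H os from 1965 predicts the maximum size of a family of $k$-subsets of an $n$-set with no $s+1$ pairwise disjoint members. We show that such a family has size at most $\max\big\{\binom{(s+1)k-1}{k},\frac34\binom nk\big\}$. This proves the conjecture for all $k$ and $s$ whenever $(s+1)k\le n\le (s+1)k-1+\frac27s$. In particular, the theorem of Kolupaev and Kupavskii holds with $\frac17$ in place of $\frac1{100k}$ and with no lower bound on $s$.
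\end{abstract}

\section{Introduction}
Throughout, $k\ge2$, $s\ge1$ and $n\ge(s+1)k$ are integers. We write $[n]=\{1,\ldots,n\}$, and $\binom Xk$ is the collection of $k$-subsets of $X$. The {\it matching number} $\nu(\ff)$ of a family $\ff$ is the size of a largest collection of pairwise disjoint members of $\ff$. Both families
\begin{equation}
\aaa=\textstyle\binom{[(s+1)k-1]}{k},\qquad \bb=\left\{B\in\binom{[n]}k: B\cap[s]\ne\varnothing\right\}
\end{equation}
have matching number $s$, and Erd\H os suggested that one of them is always optimal.

\begin{conjecture}[Erd\H os \cite{E}]\label{emc}
If $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$, then $|\ff|\le\max\{|\aaa|,|\bb|\}$.
\end{conjecture}

The conjecture was proved for $k=2$ by Erd\H os and Gallai \cite{EG} and for $k=3$ by Frankl \cite{F3}. On the side where $\bb$ is the larger family, it holds for $n\ge(2s+1)k-s$ \cite{F13}, and for $n\ge\frac53sk-\frac23s$ if $s$ is large \cite{FK}.

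This note concerns the side where $\aaa$ is larger. The case $n=(s+1)k$ goes back to Kleitman \cite{Kl}. Frankl \cite{F7} treated $n<(s+1)(k+k^{-2k-1}/2)$, and his range was widened as follows.

\begin{theorem}[Kolupaev and Kupavskii \cite{KK}]\label{thKK}
Let $k\ge5$, $s>101k^3$ and $n<(s+1)(k+\frac1{100k})$. If $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$, then $|\ff|\le|\aaa|$.
\end{theorem}

The same authors asked whether $\frac1{100k}$ can be replaced by a constant. For large parameters much more is now known. Chi, Sun and Wang \cite{CSW} proved Conjecture~\ref{emc} for $s\ge s_0(k)$, and in \cite{WL} it is proved for all $s$ above an absolute constant. Iarovikova et al.\ \cite{IK} and Ling \cite{L} independently proved it for all but finitely many triples $(n,k,s)$. Ling gives the explicit condition $k+s+1\ge2^{45}$, with computer assistance. (A complete proof was announced in \cite{M}. The later papers \cite{IK,L} treat the conjecture as open, and we do not rely on \cite{M}.)

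What remains, therefore, is to remove the assumption that the parameters are large. We do this whenever $\aaa$ contains at least three quarters of all $k$-sets.

\begin{theorem}\label{main}
Let $k\ge2$, $s\ge1$ and $n\ge(s+1)k$. If $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$, then
\begin{equation}\label{eqmain}
|\ff|\le\max\left\{|\aaa|,\ \frac34\binom nk\right\}.
\end{equation}
If, moreover, $k\ge4$ and $|\ff|=|\aaa|\ge\frac34\binom nk$, then $\ff$ is isomorphic to $\aaa$.
\end{theorem}

\begin{corollary}\label{cor}
Let $k\ge2$, $s\ge1$ and $n\ge(s+1)k$. Assume that
\[
n\le(s+1)k-1+\tfrac27s\qquad\text{or}\qquad n<(s+1)\left(k+\tfrac17\right).
\]
If $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$, then $|\ff|\le|\aaa|$.
\end{corollary}

For example, for $k=5$ and $s=100$ this settles all $n$ from $505$ to $532$, whereas the explicit results above give only $n=505$ on this side. We do not prove the whole conjecture, and in view of \cite{IK,L} the new cases of it are necessarily finite in number. For large $k$ and $s$, the sizes of $\aaa$ and $\bb$ cross at $n=(s+1)k+(0.458\ldots+o(1))s$, where both have density $1-1/e+o(1)$; see \cite[Lemma 2]{IK}. So Corollary~\ref{cor} covers about three fifths of the range in which $\aaa$ should be extremal.

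The proof uses neither fractional matchings nor the tail inequalities behind \cite{CSW,IK,L}, and it can be checked by hand. As in \cite{F7,KK}, we compare the sets of $\ff$ that leave $[(s+1)k-1]$ with the sets of $\aaa$ that $\ff$ misses. We make this comparison by induction on $s$, using the eigenvalues of the Kneser and Johnson graphs. The use of Kneser eigenvalues goes back to Lov\'asz's proof of the Erd\H os--Ko--Rado theorem \cite{Lo}, and the Johnson scheme also appears in \cite{WL}. Testing against the positive part of a function is borrowed from the proof of the discrete Cheeger inequality \cite{A}.

\section{Definitions and set-up}
Put $N=(s+1)k-1$ and $z=N+1$. We abbreviate $B\cup\{x\}$ to $B+x$.

\subsection{Shifting and the link}
A family on a linearly ordered set is {\it shifted} if it is closed under replacing an element of a member by a smaller element outside that member. Any family can be made shifted by a sequence of $(i,j)$-shifts, which preserve its size and do not increase its matching number \cite{Fs}. The restriction of a shifted family to a subset of the ground set is again shifted.

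Let $\ff\subset\binom{[n]}k$ be shifted. Define its {\it link} and two densities by
\begin{equation}
\hh=\left\{B\in\textstyle\binom{[N]}{k-1}:B+z\in\ff\right\},\qquad a=\frac{|\hh|}{\binom N{k-1}},\qquad b=\frac{|\aaa\setminus\ff|}{|\aaa|}.
\end{equation}
These depend only on the restriction of $\ff$ to $[(s+1)k]$. By shiftedness,
\begin{equation}\label{up}
B+x\in\ff\quad\text{for all }B\in\hh\text{ and }x\in[N]\setminus B.
\end{equation}

\begin{claim}\label{count}
We have $|\ff|\le(1-b)|\aaa|+a\left(\binom nk-|\aaa|\right)$.
\end{claim}
\begin{proof}
Choose $A$ uniformly from $\binom{[n]}k\setminus\aaa$, and extend $A\cap[N]$ to a $(k-1)$-subset $B$ of $[N]$ uniformly at random. By symmetry, $B$ is uniform on $\binom{[N]}{k-1}$. If $A\in\ff$, then $B+z\in\ff$ by shiftedness. Hence $A\in\ff$ with probability at most $a$.
\end{proof}

Theorem~\ref{main} will follow from a linear inequality between $a$ and $b$. Put
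\begin{equation}
C_1=1,\qquad C_2=2,\qquad C_s=3-\frac9{5s}\quad(s\ge3).
\end{equation}

\begin{theorem}\label{key}
Let $k\ge4$ and $s\ge1$. If $\ff\subset\binom{[(s+1)k]}k$ is shifted and $\nu(\ff)\le s$, then $a\le C_sb$.
\end{theorem}

\subsection{Two operators}
In this subsection $k\ge4$ and $s\ge3$, so that $N\ge15$. Put $t=1/s$. We consider real functions on $\binom{[N]}k$, with the uniform probability measure and the inner product $\langle f,f'\rangle=\E ff'$. Define
\[
Kf(A)=\binom{N-k}k^{-1}\sum_{A'\cap A=\varnothing}f(A'),\qquad Lf(A)=\frac1N\sum_{|A'\cap A|=k-1}\big(f(A)-f(A')\big).
\]
We recall the standard facts about the Johnson scheme (see, e.g., \cite[Chapter 6]{GM}). Each function has an orthogonal decomposition $f=f_0+\ldots+f_k$. Here $f_0=\E f$, and $f_1(A)=\sum_{x\in A}y_x$ for some reals $y_x$ with $\sum_xy_x=0$. The operators $K$ and $L$ are self-adjoint and multiply the $j$-th component by
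\begin{equation}
\lambda_j=(-1)^j\prod_{i=0}^{j-1}\frac{k-i}{sk-1-i}\qquad\text{and}\qquad\ell_j=\frac{j(N+1-j)}N,
\end{equation}
respectively. In particular, $0=\ell_0<\ell_1=1<\ell_2<\ldots<\ell_k$ and $\ell_j\le j$. Writing $\rho=-\lambda_1=k/(sk-1)$, we have
\begin{equation}\label{eig}
\rho\le\frac4{4s-1},\qquad(1-t)\rho\le t\Big(1-\frac{3t}4\Big),\qquad|\lambda_j|\le t^j\quad(j\ge2).
\end{equation}
For the last inequality, note that $\lambda_2\le t^2$ is equivalent to $3sk\le s^2k+2$, and that each further factor in $\lambda_j$ is at most $t$. Consequently,
\begin{equation}\label{quad}
-\rho\|f\|^2\le\langle f,Kf\rangle\le(1-t^2)(\E f)^2+t^2\|f\|^2.
\end{equation}
We shall also use the local form of $L$:
\begin{equation}\label{local}
\langle f,Lf'\rangle=\frac{k(N-k+1)}N\,\E_B\operatorname{Cov}_x\big(f(B+x),f'(B+x)\big),
\end{equation}
where $B$ is uniform on $\binom{[N]}{k-1}$ and $x$ is uniform on $[N]\setminus B$.

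\section{Proof of Theorem~\ref{main}}
Most of this section is devoted to Theorem~\ref{key}, which we prove by induction on $s$ with $k$ fixed.

Take a uniformly random partition of $[(s+1)k]$ into $k$-sets. With probability $a$ the part containing $z$ belongs to $\ff$, and in that event one of the other $s$ parts lies in $\aaa\setminus\ff$. Thus, for all $k$ and $s$,
\begin{equation}\label{base}
a\le sb.
\end{equation}
This settles $s\le2$. From now on $s\ge3$, and we put
\[
C=C_{s-1},\qquad C'=C_s,\qquad\Delta=C'-C.
\]
For $s=3,4,5$ the pair $(C,C')$ equals $(2,\,2.4)$, $(2.4,\,2.55)$, $(2.55,\,2.64)$, respectively. For $s\ge4$ we have $\Delta=\frac9{5s(s-1)}$. Suppose, for a contradiction, that $a>C'b$. Then
\begin{equation}\label{sigma}
\delta:=a-Cb>0,\qquad\sigma:=\frac\delta a\in\Big(\frac\Delta{C'},\,1\Big].
\end{equation}

\subsection{Removing one set}
Let $g$ be the indicator function of $\aaa\setminus\ff$. For $A\in\aaa$, let $h(A)$ be the proportion of the $(k-1)$-subsets of $A$ that belong to $\hh$. Then $\E g=b$ and $\E h=a$, and $0\le h\le1-g$ by (\ref{up}). The function $d=Cg-h$ satisfies
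\begin{equation}\label{normd}
\E d=-\delta,\qquad\|d\|^2\le C^2b+a=a(1+C-C\sigma).
\end{equation}
The induction hypothesis is used only in the next proposition.

\begin{claim}\label{remove}
We have $Kd(A)\ge0$ for every $A\in\ff\cap\aaa$. Moreover,
\begin{equation}\label{gain}
\big\langle h,K\big(d+t(1+C)h\big)\big\rangle\ge tCa.
\end{equation}
\end{claim}
\begin{proof}
Let $A\in\ff\cap\aaa$. The restriction of $\ff$ to the $sk$-set $[z]\setminus A$ has matching number at most $s-1$, and the largest element of this set is $z$. The two densities associated with this restriction are $Kh(A)$ and $Kg(A)$. So $Kh(A)\le C\,Kg(A)$ by induction.

Now let $B\in\hh$ and $W=[N]\setminus B$. Then $|W|=sk$. Since $B+z\in\ff$, the restriction of $\ff$ to $W$ also has matching number at most $s-1$. Let $z'=\max W$, and let $a',b'$ be the two densities associated with this restriction, so that $a'\le Cb'$. A random $k$-subset of $W$ contains $z'$ with probability $t$. Hence the proportion of $k$-subsets of $W$ that are not in $\ff$ is
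\[
\beta(B)=t(1-a')+(1-t)b'\ge t+\kappa a',\qquad\text{where }\kappa=\frac{1-t}C-t.
\]
Note that $\kappa\ge0$ because $C\le s-1$.

Let $\alpha(B)$ be the proportion of $(k-1)$-subsets of $W$ that are in $\hh$. Take a uniformly random $(k-1)$-subset of $W$. If it avoids $z'$, add $z'$ to it, and otherwise add a uniformly random new element of $W$. The result is uniform among the $k$-subsets of $W$ containing $z'$. By (\ref{up}), it lies in $\ff$ whenever the initial set lies in $\hh$. Therefore $a'\ge\alpha(B)$, and so
\[
\beta(B)-\kappa\alpha(B)\ge t\qquad\text{for all }B\in\hh.
\]
Sum this over $\hh$ and divide by $\binom N{k-1}$ to get $\langle h,Kg\rangle-\kappa\langle h,Kh\rangle\ge ta$. This is (\ref{gain}), since $C(g-\kappa h)=d+t(1+C)h$.
\end{proof}

\subsection{Sparse links}
\begin{claim}\label{sparse}
We have $a>\frac12$.
\end{claim}
\begin{proof}
Assume that $a\le\frac12$. Put $p=C(g+h)=d+(1+C)h$ and $u=1+C-\sigma$. Then $0\le p\le C$ and $\E p=ua$. The function $C-p$ is non-negative and vanishes outside $\ff$. Proposition~\ref{remove} therefore gives $\langle C-p,Kd\rangle\ge0$, that is, $\langle p,Kd\rangle\le-C\delta$. Multiplying (\ref{gain}) by $1+C$, we obtain
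\begin{align*}
tC(1+C)a&\le\big\langle p-d,K\big(tp+(1-t)d\big)\big\rangle\\
&=t\langle p,Kp\rangle+(1-2t)\langle p,Kd\rangle-(1-t)\langle d,Kd\rangle\\
&\le t\big((1-t^2)u^2a^2+t^2Cua\big)-(1-2t)C\delta+(1-t)\rho\|d\|^2.
\end{align*}
In the last step we used (\ref{quad}) and $\|p\|^2\le C\,\E p$. Divide by $ta$ and apply $a\le\frac12$, (\ref{eig}) and (\ref{normd}):
\begin{equation}\label{ineqI}
C(1+C)+(s-2)C\sigma\le u\Big(\frac{(1-t^2)u}2+t^2C\Big)+\Big(1-\frac{3t}4\Big)(1+C-C\sigma).
\end{equation}
The left-hand side increases with $\sigma$ and the right-hand side decreases, so (\ref{ineqI}) must also hold at $\sigma=\Delta/C'$. For $s\le5$ it does not:
\begin{center}
\begin{tabular}{c|ccc}
$s$&$\Delta/C'$&left-hand side&right-hand side\\\hline
$3$&$1/6$&$>6.33$&$<6.20$\\
$4$&$1/17$&$>8.44$&$<8.39$\\
$5$&$3/88$&$>9.31$&$<9.24$
\end{tabular}
\end{center}

Let $s\ge6$ and put $X=\frac{1+C}2+\frac{t^2(C-1)}2$. The first term on the right of (\ref{ineqI}) is at most $uX\le(1+C)(X-\frac\sigma2)$. After division by $1+C$, inequality (\ref{ineqI}) gives
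\[
\sigma\left(\Big(s-1-\frac{3t}4\Big)\frac C{1+C}+\frac12\right)\le\frac{3-C}2+\frac{t^2(C-1)}2-\frac{3t}4<\frac{0.9}{s-1}+\frac1{s^2}-\frac{0.75}s.
\]
Since $\frac C{1+C}>0.7$, the factor multiplying $\sigma$ exceeds $0.7(s-0.6)$. Also,
\[
\sigma>\frac\Delta{C'}=\frac{0.6}{(s-1)(s-0.6)}.
\]
The left-hand side thus exceeds $\frac{0.42}{s-1}$. It follows that
\[
0.75<\frac{0.48s}{s-1}+\frac1s\le0.576+\frac16,
\]
which is false.
\end{proof}

\subsection{Functions that vanish on the family}
Consider a function that vanishes on $\ff\cap\aaa$. Its support is small because $b$ is small, and many of its differences vanish because $a$ is large. Together these facts prevent it from being concentrated on the components $f_0$ and $f_1$. Put
\begin{equation}
\theta=0.95\ \text{ if }s=3,\qquad\theta=0.989\ \text{ if }s=4,\qquad\theta=1\ \text{ if }s\ge5.
\end{equation}
For a function $f$ we write
\[
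w_j=\|f_j\|^2,\qquad\ee=\langle f,Lf\rangle,\qquad R=\sum_{j\ge2}(\ell_j-1)w_j.
\]

\begin{claim}\label{vanish}
If $f$ vanishes on $\ff\cap\aaa$, then
\begin{equation}
w_1\le\frac{2(1+t)}{1-t}\,R\qquad\text{and}\qquad\ee\ge\theta\|f\|^2.
\end{equation}
\end{claim}
\begin{proof}
Write $f_1(A)=\sum_{x\in A}y_x$ with $\sum_xy_x=0$, and put $Y=\sum_xy_x^2$. Then $w_1=\frac{k(N-k)}{N(N-1)}Y$. For every $B$ we have $\operatorname{Var}_xf_1(B+x)\le Y/(N-k+1)$.

Apply (\ref{local}) to $w_1=\langle f,Lf_1\rangle$. By (\ref{up}), the sets $B\in\hh$ contribute nothing. Applying the Cauchy--Schwarz inequality to the remaining sets gives $w_1^2\le\ee\cdot(1-a)\frac kNY$. Equivalently,
\begin{equation}\label{level1}
w_1\le\gamma\ee,\qquad\text{where }\gamma=(1-a)\frac{N-1}{N-k}.
\end{equation}

For $j\ge2$ we have $\ell_j\le\ell(\ell_j-1)$, where $\ell=\frac{\ell_2}{\ell_2-1}=\frac{2(N-1)}{N-2}$. Thus
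\[
(1-\gamma)\ee\le\ee-w_1\le\ell R.
\]
The quantity
\[
\frac{2(1-\gamma)}\ell=\frac{N-2}{N-1}-(1-a)\frac{N-2}{N-k}
\]
is a linear function of $a$ with slope at least $1$. Its value at $a=\frac12$ is
\[
\frac{1-t}2+\frac{(s-1)(k-2)}{2s(sk-1)(N-1)}\ge\frac{1-t}2.
\]
By Proposition~\ref{sparse}, it is therefore at least $a-\frac t2>0$. With $\Gamma=\ell/(1-\gamma)$, we have shown that
\begin{equation}\label{Gamma}
\ee\le\Gamma R,\qquad\Gamma\le\frac4{2a-t}\le\frac4{1-t}.
\end{equation}
Now $w_1\le\gamma\Gamma R=(\Gamma-\ell)R\le(\Gamma-2)R$, which proves the first inequality.

The support of $f$ has measure at most $b$, so $w_0=(\E f)^2\le b\|f\|^2$. Hence
\[
\ee=\|f\|^2-w_0+R\ge(1-b)\|f\|^2+\frac{2a-t}4\,\ee.
\]
Using $b<a/C'$, we get
\[
\ee\ge\frac{4(1-a/C')}{4+t-2a}\,\|f\|^2\ge\frac{4-2/C'}{3+t}\,\|f\|^2.
\]
In the last step we used that the fraction increases with $a$, because $2C'>4+t$. The final coefficient equals $0.95$ for $s=3$, exceeds $0.989$ for $s=4$, and exceeds $1$ for $s\ge5$.
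\end{proof}

\subsection{Dense links}
For $j\ge1$ put $c_j=\frac25-s^2(\ell_j-\theta)\lambda_j$. Put also
\begin{equation}
M=1.6\ \text{ if }s=3,\qquad M=1.1\ \text{ if }s=4,\qquad M=\frac{0.7}{1-t}\ \text{ if }s\ge5.
\end{equation}
We first do the calculation needed for the last step.

\begin{claim}\label{calc}
If $f$ vanishes on $\ff\cap\aaa$, then
\begin{equation}
\sum_{j\ge1}c_j^2w_j\le M\sum_{j\ge1}(\ell_j-\theta)w_j.
\end{equation}
\end{claim}
\begin{proof}
Let $\varepsilon=1-\theta$, and let $\mu=0.59,\ 0.41,\ 0.36$ for $s=3$, $s=4$, $s\ge5$, respectively. We check that $c_j^2\le\mu x$ for $j\ge2$, where $x=\ell_j-1$.

For $j=2$ we have $\frac{13}{15}\le x\le1$ and $0<s^2\lambda_2\le1$. Thus $|c_2|\le x+\varepsilon-\frac25$, and
\[
c_2^2/x\le\left(\tfrac35+\varepsilon\right)^2\le\mu.
\]
For $j=3$ we have $\frac85\le x\le2$ and $|c_3|\le\frac25+(x+\varepsilon)t$. The function $(\frac25+(x+\varepsilon)t)^2/x$ is convex in $x$. Its values at both endpoints are below $0.587$ for $s=3$, below $0.408$ for $s=4$, and below $0.325$ for $s\ge5$. For $j\ge4$ we have $x\ge\frac85$ and $|c_j|\le\frac25+jt^{j-2}\le\frac25+\frac85t$. So the bound just obtained at the endpoint $\frac85$ applies to these $j$ as well.

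It remains to show that $c_1^2w_1+\mu R\le M(\varepsilon w_1+R)$. This is linear in $w_1$ and holds at $w_1=0$. By Proposition~\ref{vanish}, it is enough to verify that
\[
\frac{2(1+t)}{1-t}\,c_1^2+\mu\le M\Big(1+\frac{2(1+t)}{1-t}\,\varepsilon\Big).
\]
We have $c_1=\frac25+s^2\varepsilon\rho$. By (\ref{eig}), $c_1^2\le0.32,\ 0.2,\ 0.16$ in the three cases. The required inequalities follow from
\[
4\cdot0.32+0.59\le1.6\cdot1.2,\qquad\frac{10}3\cdot0.2+0.41\le1.1,\qquad\frac{0.68-0.04t}{1-t}\le\frac{0.7}{1-t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Let $\varphi=-Kd$, $f=\max\{\varphi,0\}$ and $m=\E f$. Then $m\ge\E\varphi=\delta>0$. By Proposition~\ref{remove}, $f$ vanishes on $\ff\cap\aaa$, so Propositions~\ref{vanish} and~\ref{calc} apply to it.

The functions $f$ and $f-\varphi$ are non-negative and have disjoint supports, and the off-diagonal entries of $L$ are non-positive. Hence $\langle f,\varphi\rangle=\|f\|^2$ and $\langle f,L(f-\varphi)\rangle\le0$. Therefore
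\begin{equation}\label{A1}
\ee-\theta\|f\|^2\le\langle f,(L-\theta)\varphi\rangle=-\theta\delta m-\sum_{j\ge1}(\ell_j-\theta)\lambda_j\langle f_j,d_j\rangle.
\end{equation}
On the support of $f$ we have $d=C$, and so
\begin{equation}\label{A2}
Cm\le(C+\delta)m=\sum_{j\ge1}\langle f_j,d_j\rangle.
\end{equation}
Put
\[
Z=\sum_{j\ge1}(\ell_j-\theta)w_j=\ee-\theta\|f\|^2+\theta m^2.
\]
By Proposition~\ref{vanish}, $\ee-\theta\|f\|^2\ge0$, and in particular $Z>0$. Add $\frac25t^2$ times (\ref{A2}) to (\ref{A1}), and then apply the Cauchy--Schwarz inequality and Proposition~\ref{calc}:
\begin{equation}\label{A3}
\ee-\theta\|f\|^2+\theta\delta m+\frac25t^2Cm\le t^2\sum_{j\ge1}c_j\langle f_j,d_j\rangle\le t^2\|d\|\sqrt{MZ}.
\end{equation}
Since $\delta/m\le1$ and $\ee-\theta\|f\|^2\ge0$, the left-hand side of (\ref{A3}) is at least
\[
\frac\delta m\,Z+\frac25t^2Cm\ge2t\sqrt{\tfrac25C\delta Z}.
\]
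Squaring and using (\ref{normd}), we arrive at $\frac85s^2C\sigma\le M(1+C-C\sigma)$. As $\sigma>\Delta/C'$, this implies
\begin{equation}\label{final}
M>\frac85\cdot\frac{s^2C\Delta}{C^2+C'}.
\end{equation}
The right-hand side of (\ref{final}) equals $1.8$ for $s=3$ and $9.216/8.31>1.1$ for $s=4$. For $s\ge5$ we have $s^2\Delta=1.8/(1-t)$ and
\[
\frac{C^2+C'}C=C+1+\frac\Delta C<C'+1<4,
\]
so it exceeds $0.72/(1-t)$. In each case (\ref{final}) contradicts the definition of $M$. The induction is complete.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{main}}
For $k\le3$, Conjecture~\ref{emc} holds by \cite{EG,F3}. It implies (\ref{eqmain}), because
\[
1-\frac{|\bb|}{\binom nk}=\prod_{i=0}^{k-1}\Big(1-\frac s{n-i}\Big)>\Big(1-\frac1k\Big)^k\ge\frac14.
\]

Let $k\ge4$. To prove (\ref{eqmain}) we may assume that $\ff$ is shifted. Then $a\le3b$ by Theorem~\ref{key}, and $a\le1-b$ by (\ref{up}). If $b\ge\frac14$, Proposition~\ref{count} gives $|\ff|\le(1-b)\binom nk\le\frac34\binom nk$. If $b\le\frac14$, it gives
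\[
|\ff|\le(1-4b)|\aaa|+4b\cdot\frac34\binom nk.
\]
In both cases (\ref{eqmain}) follows.

Now suppose that $|\ff|=|\aaa|\ge\frac34\binom nk$. Since $|\aaa|\le\frac s{s+1}\binom nk$, we have $s\ge3$. If $\ff$ is shifted, Proposition~\ref{count} and Theorem~\ref{key} give $|\ff|\le|\aaa|-(1-C_s/3)\,b\,|\aaa|$. Hence $b=0$ and $\ff=\aaa$.

It remains to undo the shifts. The argument is standard; see, e.g., \cite[Lemma 3]{IK}. Suppose that one $(i,j)$-shift changes a family $\mathcal G$ with $\nu(\mathcal G)\le s$ into $\binom Wk\ne\mathcal G$, where $|W|=N$. Then $i\in W$ and $j\notin W$. The family $\mathcal G$ consists of $\binom{W\setminus\{i\}}k$ together with exactly one of $B+i$ and $B+j$ for each $B\in\binom{W\setminus\{i\}}{k-1}$.

The Kneser graph on these sets $B$ is connected, as $N-1\ge2k-1$. So if both options occur, then $\mathcal G$ contains two disjoint sets $B+i$ and $B'+j$. The remaining $(s-1)k$ elements of $W\setminus\{i\}$ split into $s-1$ further members of $\mathcal G$, contradicting $\nu(\mathcal G)\le s$. Thus only one option occurs, and $\mathcal G$ is isomorphic to $\aaa$. This proves Theorem~\ref{main}.\qed

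\begin{proof}[Proof of Corollary~\ref{cor}]
If $n-N\le\frac27s$, then
\[
\frac{\binom nk}{|\aaa|}=\prod_{i=N+1}^n\frac i{i-k}\le\Big(1+\frac1s\Big)^{n-N}\le e^{2/7}<\frac43,
\]
and Theorem~\ref{main} gives $|\ff|\le|\aaa|$.

Next, let $n=(s+1)k+r$ with $0\le r<\frac{s+1}7$, so that $7r\le s$. If $r\ge1$, then $n-N=r+1\le2r\le\frac27s$, and the previous case applies. If $r=0$, then $\binom nk-|\aaa|=|\aaa|/s$, and the bound follows from shifting, Proposition~\ref{count} and (\ref{base}).
\end{proof}

\end{document}
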